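# Vertex-connectivity orientations of graphs without large induced stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomassen and Jackson conjectured that every $2k$-connected graph has a $k$-connected orientation. For graphs of arbitrary order, the best published sufficient connectivity is quadratic in $k$. We prove the conjecture asymptotically for graphs with no induced $K_{1,r}$, for every fixed $r$. More strongly, Frank's necessary cut condition is asymptotically sufficient for these graphs: for large $k$, every weakly $(2+\varepsilon)k$-connected $K_{1,r}$-free graph has a $k$-connected orientation, whatever its order. If the minimum degree is at least $(30r+2)k$, the condition is exactly sufficient. The proof rests on an odd-vertex pairing theorem in which the cut function also counts hyperedges.

## 1 Introduction

By a theorem of Nash-Williams [16], a graph has a $k$-arc-connected orientation exactly when all its cuts have at least $2k$ edges. Frank, Király and Király [9] extended this to hypergraphs. Ito et al. [12] and Mühlenthaler, Peyrille and Szigeti [15] showed, for graphs and hypergraphs respectively, that such an orientation can be reached by single reorientations that never lower the connectivity.

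The corresponding problem for vertex-connectivity is much less understood. Thomassen and Jackson conjectured that $2k$-connectivity suffices for a $k$-connected orientation [17]. Frank [8] proposed that a necessary cut condition, weak $2k$-connectivity, is already sufficient. The first conjecture is open for $k\ge3$, and the second is false for $k\ge3$ [6].

We show that both hold asymptotically when a large induced star is excluded. This covers claw-free graphs, unit disk graphs, and line graphs of hypergraphs of bounded rank. For such graphs, the highest connectivity of an orientation is $(\frac12-o(1))$ times the weak connectivity, which is an asymptotic vertex version of Nash-Williams' theorem. We do not settle the Thomassen–Jackson conjecture for general graphs, even asymptotically.

The proof has three steps. We first orient almost all edges at each vertex so that, with respect to small separators, they behave nearly as two-way edges. A linear-algebraic argument then finds a large inseparable set on each side of every small separator. Finally, we join these sets by orienting the remaining edges with the pairing theorem.

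## 2 Definitions

Graphs are finite and simple. Multigraphs may have parallel edges, and loops are deleted whenever they arise. A graph is *$K_{1,r}$-free* if no vertex has $r$ pairwise non-adjacent neighbours. We write $[\,\cdot\,]$ for the indicator of a statement.

A *separation* of a set $V$ is an ordered partition $(A,W,B)$ with $A,B\neq\emptyset$. The number of edges between $A$ and $B$ is $d(A,B)$. A separation of a digraph is *closed* if $|W|<k$ and no arc goes from $A$ to $B$. A digraph is *$k$-connected* if it has more than $k$ vertices and no closed separation.

A multigraph with at least two vertices is *weakly $\lambda$-connected* if every separation satisfies
$$d(A,B)+2|W|\ge\lambda .$$
Every $\lambda$-connected graph is weakly $\lambda$-connected. A $k$-connected digraph has at least $k-|W|$ arcs in each direction between $A$ and $B$. Hence weak $2k$-connectivity is necessary for a $k$-connected orientation.

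A set $X$ *splits* a set $U$ if $U\cap X$ and $U-X$ are both non-empty. A *system* consists of:

- a multigraph $H$, whose vertex set $V$ is partitioned into *nodes* and *pins*;
- a multiset $\mathcal L$ of subsets of $V$, called *links*;
- a non-empty set $T$ of nodes, called *terminals*.

We require each pin to have degree one in $H$ and to lie in exactly one link. Let $d_H(X)$ and $d_{\mathcal L}(X)$ count the edges and the links split by $X$, and put
$$F(X)=d_H(X)+2d_{\mathcal L}(X).$$
This function is symmetric and submodular. The system is *feasible* if $F(X)\ge2k$ for every $X$ that splits $T$. Such a set is *tight* if equality holds, and a terminal $t$ is tight if $\{t\}$ is.

A *pairing* is a perfect matching $M$ of new edges on the vertices of odd degree in $H$. Put $F_M=F-d_M$. The pairing is *valid* if $F_M(X)\ge2k$ for every $X$ that splits $T$. It *ties* a link if it has an edge joining two pins of that link.

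## 3 Previous work

Thomassen [18] proved Frank's conjecture for $k=2$. Durand de Gevigney [6] disproved it for every $k\ge3$ and showed that the orientation problem is then NP-complete. Garamvölgyi, Jordán, Király and Villányi [11] proved that connectivity $O(k^2)$ suffices. Bai, Bang-Jensen and Yan [1] improved this to $(8+o(1))k^2$.

When $k$ is large compared with the logarithm of the order, Belgi and Nutov obtained the sharp constant by orienting at random.

**Theorem 1** ([2, Corollary 6]). *For every $\varepsilon>0$ there is $C$ such that, for $k$ large and $k\ge C\log n$, every $(2+\varepsilon)k$-connected graph on $n$ vertices has a $k$-connected orientation.*

A uniformly random orientation cannot give a bound independent of $n$. In a sufficiently long chain of cliques joined by matchings, some matching will probably be oriented entirely one way. We apply Theorem 1 only to subgraphs with $O(k)$ vertices, which we find using the following result.

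**Theorem 2** (Mader [14]). *Every graph of average degree at least $4m$ has an $m$-connected subgraph.*

We also use the regularity lemma, the local lemma, and Turán's theorem in this form: $m$ vertices containing no independent set of size $r$ span at least $m^2/(2r)-m/2$ edges.

## 4 New results

Our main result is the following.

**Theorem 3.** *For every $r\ge3$ and $\varepsilon>0$ there is $k_0$ such that the following hold for every $k\ge k_0$ and every $K_{1,r}$-free graph $G$.*

*(a) If $G$ is weakly $(2+\varepsilon)k$-connected, then it has a $k$-connected orientation.*

*(b) If $G$ has minimum degree at least $(30r+2)k$, then it has a $k$-connected orientation if and only if it is weakly $2k$-connected.*

In particular, connectivity $(2+o(1))k$ suffices for $K_{1,r}$-free graphs. The constant $2$ is best possible: two large cliques joined by a matching of size $2k-1$ form a $(2k-1)$-connected claw-free graph with no $k$-connected orientation.

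Theorem 3 is derived from an exact statement that holds for all $k$.

**Theorem 4.** *Let $\Gamma$ be a graph of minimum degree at least $2k$, and let $H$ be a multigraph on the same vertex set. Suppose that $H$ together with two copies of each edge of $\Gamma$ is weakly $2k$-connected. Then $H$ has an orientation with an arc from $A$ to $B$ for every separation $(A,W,B)$ that has $|W|<k$ and no edge of $\Gamma$ between $A$ and $B$.*

Thus Frank's conjecture holds for multigraphs in which every vertex is joined to at least $2k$ others by parallel edges. The main tool is the following pairing theorem.

**Theorem 5.** *Every feasible system in which all nodes are terminals has a valid pairing.*

Odd-vertex pairings were introduced by Nash-Williams [16]. Our contraction of tight sets follows Frank's proof [7] of Nash-Williams' pairing theorem. Pairings were previously applied to orientations that tolerate the deletion of one vertex by Király and Szigeti [13].

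Theorem 5 is proved in Sections 5 and 6, Theorem 4 in Section 7, and Theorem 3 in Sections 8 and 9.

## 5 Operations on systems

We use three elementary facts throughout.

- If $X$ and $Z$ split $T$, then, after possibly replacing $Z$ by its complement, both $X\cap Z$ and $X\cup Z$ split $T$.
- Contracting a set $S$ to a node preserves $F$ on the sets that do not split $S$. The degree of the new node has the parity of $F(S)$.
- Let $M$ be a multigraph with the same degree parities as $H$. Repeatedly replacing two edges $uv,vw$ by $uw$ turns $M$ into a pairing without increasing $d_M$. This *shortcutting* keeps every edge whose ends both have degree one in $M$.

The first lemma moves pins across a cut.

**Lemma 6.** *Suppose that no edge of $H$ joins two pins, and let $M$ be a multigraph in which every pin has degree one. Let $S\subseteq V$ be such that every link $h$ meeting $S$ satisfies:*

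*(i) at most one pin of $h\cap S$ has its neighbour outside $S$, and none does unless $h\subseteq S$;*

*(ii) $h\cap S$ contains a node or both ends of an edge of $M$.*

*Then $F_M(Z\cup S)\le F_M(Z)$ for every set $Z$ containing all nodes of $S$.*

*Proof.* We add the missing pins to $Z$ one link at a time. Let $Q=(h\cap S)-Z$ be non-empty, and let $q\le1$ be the number of its pins whose neighbour is outside $S$. Adding $Q$ increases $d_H$ by at most $2q-|Q|$ and decreases $d_M$ by at most $d_M(Q)\le|Q|$.

If $h$ meets $Z$, then $h$ is split before the addition. If also $q=1$, it is not split afterwards. Hence $F_M$ does not increase.

If $h$ misses $Z$, then $Q=h\cap S$, and (ii) gives $d_M(Q)\le|Q|-2$. Either $q=0$, or $h=Q$ and $h$ remains unsplit. Again $F_M$ does not increase. ∎

The second lemma removes a non-terminal node. The choice of the pair of edges in its proof is due to Bernáth and Király [3].

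**Lemma 7.** *Suppose that Theorem 5 holds for systems with $n$ terminals. Then every feasible system with $n$ terminals and one further node $s$ has a valid pairing.*

*Proof.* In every link containing $s$, replace $s$ by two new pins adjacent to $s$. The system stays feasible: if a set splits the old link but not the new one, it splits both new edges.

For $X\subseteq V-s$, let $m(X)$ count the edges from $s$ to $X$. If $X$ splits $T$, put $p(X)=2k-F(X)+m(X)$. Feasibility says that $p\le m$. The function $F-m$ is symmetric and submodular on $V-s$. So any two sets $X,Z\subseteq V-s$ splitting $T$ satisfy one of the following, with all sets in it splitting $T$:
$$p(X)+p(Z)\le p(X\cap Z)+p(X\cup Z),\tag{1}$$
$$p(X)+p(Z)\le p(X-Z)+p(Z-X).\tag{2}$$

Suppose that $\mu=\max p\ge3$. By symmetry there are disjoint inclusion-wise minimal maximizers $X$ and $X'$. Choose edges $sx,sx'$ with $x\in X$ and $x'\in X'$. We claim that replacing them by $xx'$ preserves feasibility.

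Otherwise some $Z\subseteq V-s$ splitting $T$ contains $x,x'$ and has $m(Z)\le p(Z)+1$. The right side of (2) would be at most $(\mu-1)+(m(Z)-1)$, which is too small. So (1) holds, and
$$\mu+p(Z)\le m(X\cap Z)+p(X\cup Z)\le m(Z)-1+\mu\le \mu+p(Z).$$
Hence $U=X\cup Z$ is a maximizer and $m(Z-X)=1$. Applying (1) or (2) to $X'$ and $U$ shows that $X'\cap U$ or $X'-U$ is a maximizer. But $m(X'\cap U)\le1$, and $X'-U$ is a proper subset of $X'$. This contradiction proves the claim.

Repeat this operation until $p\le2$ everywhere. Then give each remaining edge at $s$ a new pin as its end, put these pins into one new link, and delete $s$. The system stays feasible, since a set splitting the new link gets $2$ from it.

By assumption the resulting system has a valid pairing. Identify all new pins with $s$ in this pairing and shortcut. For any original set, placing all new pins on the side of $s$ gives a set whose value of $F$ is no larger. Thus the pairing obtained is valid. ∎

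## 6 Existence of a valid pairing

Call a system *simple* if it has the following properties:

- no edge joins two pins;
- no link consists of a single pin;
- the pins of each link have distinct neighbours, all lying outside that link.

Let $N$ be the node set of a simple system. For $Y\subseteq N$ and a link $h$, let $w_h(Y)$ be $2|h\cap Y|$ plus the number of pins of $h$ with neighbour in $Y$. The minimum of $F(X)$ over the sets with $X\cap N=Y$ is
$$f(Y)=d(Y,N-Y)+\sum_{h\in\mathcal L}\min\{2,\,w_h(Y),\,w_h(N-Y)\}.\tag{3}$$
It is attained by the set $\overline Y$ formed by adding to $Y$ the following pins of each link $h$:

- none, if $w_h(Y)\le1$;
- all, if $w_h(Y)\ge2$ and $w_h(N-Y)\le1$;
- those with neighbour in $Y$, otherwise.

The set $\overline Y$ satisfies condition (i) of Lemma 6. Contracting it, or its complement, gives a simple system.

We prove two statements by simultaneous induction.

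**P(n).** Every feasible system with $n$ terminals and no other node has a valid pairing.

**Q(n).** Every feasible simple system with $n$ terminals and one further node $s$ has a valid pairing that ties every link having no terminal and at least two pins.

Statement P(1) is trivial, so the next two lemmas prove Theorem 5.

**Lemma 8.** *If P(n) holds and Q(n′) holds for all $n'<n$, then Q(n) holds.*

*Proof.* We use induction on $|V|+\sum_h|h|$. By symmetry, feasibility means that $f(Y)\ge2k$ whenever $\emptyset\ne Y\subsetneq T$. In each case we assume that the earlier cases do not apply.

**Case 1: some $Y\subsetneq T$ with $|Y|\ge2$ has $f(Y)=2k$.**

Put $S=\overline Y$. Form an *inner* system by contracting $V-S$ to a non-terminal node. Form an *outer* system by contracting $S$ to a terminal. Both are feasible and simple, with fewer than $n$ terminals. Let $M_1$ and $M_2$ be their pairings given by Q. The contracted nodes have even degree, so $M=M_1\cup M_2$ is a pairing of the original system.

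A link meeting $S$ only in pins has at least two pins in $S$, and $M_1$ joins two of them. So Lemma 6 applies to $S$. Every link that must be tied is tied: by $M_1$ if it meets $S$, and by $M_2$ otherwise.

Let $Z$ split $T$. If it does not split $Y$, we may assume $Y\subseteq Z$. Then $F_M(Z)\ge F_M(Z\cup S)\ge2k$.

If $Z$ splits $Y$, we may assume that it misses a terminal of $T-Y$. No edge of $M$ leaves $S$, so $d_M(Z)=d_M(Z\cap S)+d_M(Z\cup S)$. Therefore
$$F_M(Z)\ge F_M(Z\cap S)+F_M(Z\cup S)-F(S)\ge2k.\tag{4}$$

**Case 2: $s$ is the only node of a link $h$ with at least two pins.**

Remove $s$ from $h$, and denote the resulting functions by $F^-$ and $f^-$. If the modified system is feasible, induction applies, because $F\ge F^-$.

Otherwise choose a minimal non-empty $Y\subsetneq T$ with $f^-(Y)<2k$. By (3), the values of single terminals have not changed, so $|Y|\ge2$. Since Case 1 does not apply, $f(Y)=2k+1$ and $f^-(Y)=2k-1$. In particular, all pins of $h$ have their neighbours in $Y$. Let $S=\overline Y$, taken in the original system. Then $h-s\subseteq S$ and $F^-(S)=2k-1$.

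Form the inner system by contracting $V-S$ to a non-terminal node $a$ in the modified system. It is feasible by the minimality of $Y$. Let $M_1$ be its pairing given by Q. The node $a$ has odd degree, so $M_1$ contains an edge $xa$.

Form the outer system by contracting $S$ to a terminal $y$ in the modified system and adding an edge $ys$. A set $X\supseteq S$ splitting $T$ has value
$$F^-(X)+[s\notin X]=F(X)-[s\notin X]$$
in this system. This is at least $2k$, since Case 1 does not apply. Let $M_2$ be the pairing given by Q. The node $y$ has even degree.

Put $M_0=(M_1-xa)\cup M_2$ and $M=M_0+xs$. Then $M$ has the degree parities of $H$. As in Case 1, it ties the required links, and Lemma 6 applies to $S$.

Let $Z$ split $T$. If it does not split $Y$, we may assume $Y\subseteq Z$. Then
$$F_M(Z)\ge F_M(Z\cup S)=F(Z\cup S)-[s\notin Z]-d_{M_2}(Z\cup S)\ge2k.$$
If $Z$ splits $Y$, we may assume that it misses a terminal of $T-Y$. The validity of $M_1$ and $M_2$ gives
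$$F^-(Z\cap S)\ge2k+d_{M_0}(Z\cap S)+[x\in Z],$$
$$F^-(Z\cup S)\ge2k+d_{M_0}(Z\cup S)-[s\notin Z].$$
No edge of $M_0$ leaves $S$. Using submodularity and $F^-(S)=2k-1$, we get
$$F(Z)\ge F^-(Z)\ge 2k+d_{M_0}(Z)+[x\in Z]+[s\in Z]\ge2k+d_M(Z).$$
Shortcutting $M$ finishes this case.

**Case 3: a link without nodes has at least three pins, one of which, $p$, has a neighbour $v$ with $v=s$ or $f(\{v\})>2k$.**

Delete $p$. By (3), every value of $f$ drops by at most one, and the values of single terminals other than $v$ do not change. Since Case 1 does not apply, the system stays feasible. Add $pv$ to the pairing given by induction, and shortcut. The new pairing edge cancels the restored edge in $F_M$, so the result is valid. All ties are kept.

**Case 4: a link consists of two pins $p,q$, with neighbours $u,v$.**

Replace the link and its pins by an edge $uv$. This does not change $f$. Add $pq$ to the pairing given by induction. The contribution of these objects to $F_M$ is that of the path $upqv$, which is at least that of the edge $uv$.

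**Case 5: none of the above.**

Lemma 7 gives a valid pairing $M$. Let $h$ be a link that must be tied. It consists of at least three pins, and one of them is adjacent to a terminal $t$ with $f(\{t\})=2k$. The set $X=\overline{\{t\}}$ is tight and disjoint from $h$. In particular, $d_M(X)=0$. Hence
$$2k\le F_M(X\cup h)=2k+|h|-2-d_M(h).$$
Thus $d_M(h)<|h|$, and $M$ ties $h$. ∎

**Lemma 9.** *Let $n\ge2$. If Q(n−1) holds and P(n′) holds for all $n'<n$, then P(n) holds.*

*Proof.* We use induction on $|V|$ and begin with three reductions.

First, suppose that $S$ is tight and $|S|,|V-S|\ge2$. Contract each side in turn to a terminal, and take the union of the two valid pairings. For a set $Z$ splitting $T$, we may assume that $Z\cap S$ and $Z\cup S$ split $T$. Then (4) proves validity. So we may assume that every tight set is a single terminal or the complement of one.

Second, suppose that the neighbour $v$ of a pin $p$ is not a tight terminal. No tight set splits the edge $pv$. Delete this edge and those of its ends that are pins. The system stays feasible, because the deleted pins can always be placed so as to split no additional link. Add $pv$ to a valid pairing of the smaller system, and shortcut. So we may assume that every pin is adjacent to a tight terminal.

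Third, suppose that two pins $p,q$ of a link $h$ have the same neighbour $t$. Delete them and put $t$ into $h$. This preserves feasibility, as is seen by placing $p,q$ on the side of $t$. Add $pq$ to a valid pairing of the smaller system. The edges $tp,tq$ and the pairing edge $pq$ together contribute at least $0$ to $F_M$. They contribute $2$ whenever the new link is split and the old one is not. So the pairing is valid, and we may assume that the pins of a link have distinct neighbours.

Now let $p$ be a pin with neighbour $t$. If its link were $\{p\}$ or contained $t$, then $F(\{t,p\})<2k$. Hence the system is simple.

Choose a terminal $s$, tight if possible, and apply Q(n−1) with terminal set $T-s$. We obtain a pairing $M$ with $F_M\ge2k$ on all sets splitting $T-s$.

We check that Lemma 6 applies to $S=V-s$. Condition (i) holds by simplicity. Condition (ii) could fail only for a link $\{s,p\}$ with $p$ a pin. In that case a tight terminal exists, so $s$ is tight, and $F(\{s,p\})=2k-1$. This is impossible.

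Up to complementation, each remaining set $Z$ has $Z\cap T=T-s$. For such a set,
$$F_M(Z)\ge F_M(V-s)=F(\{s\})-[\,F(\{s\})\text{ is odd}\,]\ge2k .\qquad∎$$

We will use Theorem 5 in the following form.

**Corollary 10.** *Let $G$ be a multigraph and $T$ a non-empty set of its vertices. Consider the separations $(A,W,B)$ in which $T$ meets $A$ and $B$ but not $W$. If all of them satisfy $d(A,B)+2|W|\ge2k$, then $G$ has an orientation in which each of them has at least $k-|W|$ arcs from $A$ to $B$.*

*Proof.* Replace each vertex outside $T$ by one pin for each incident edge, and let these pins form a link. This system is feasible: given a set $X$, take for $W$ the vertices whose links it splits. Let $M$ be a valid pairing. Choose an Eulerian orientation of $H+M$ and transfer it to $G$.

Given $(A,W,B)$, let $X$ consist of the terminals and pins belonging to $A$, together with those pins of $W$ whose edges do not go to $B$. The edges split by $X$ are exactly those between $A$ and $B$, and $d_{\mathcal L}(X)\le|W|$. The number of arcs from $A$ to $B$ is therefore at least
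$$\tfrac12\bigl(d_H(X)-d_M(X)\bigr)\ge k-|W|.\qquad∎$$

## 7 Finding inseparable sets

A *$d$-cut* of a graph is a separation $(A,W,B)$ with $|W|\le d$ and no edge between $A$ and $B$. A vertex set is *$d$-inseparable* if, for every $d$-cut, it lies in $A\cup W$ or in $B\cup W$.

Carmesin et al. [4] asked which average degree forces a large inseparable set, and Devine [5] recently determined it. We need an edge bound with an explicit constant term, and include a proof. It uses stress matrices from rigidity theory; see Garamvölgyi [10] for their connection with local connectivity.

**Lemma 11.** *A graph with $n\ge d+1$ vertices and more than $dn-\binom{d+1}2$ edges has a $d$-inseparable set of at least $d+2$ vertices.*

*Proof.* Choose independent Gaussian vectors $p_v\in\mathbb R^{d+1}$, and let $P$ be the matrix with these rows. Almost surely any $d+1$ rows are independent.

For symmetric $\Omega$, the matrix $P^{\mathsf T}\Omega P$ is symmetric. So $\Omega P=0$ imposes at most $(d+1)n-\binom{d+1}2$ independent conditions. Hence it has a non-zero symmetric solution $\Omega$ supported on the edges and the diagonal.

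Let $\mathcal Z$ be the column space of $\Omega$. Every $z\in\mathcal Z$ satisfies $\sum_v z_vp_v=0$, so every non-zero $z$ has at least $d+2$ non-zero entries. The formula $\langle\Omega x,\Omega y\rangle=x^{\mathsf T}\Omega y$ defines a non-degenerate symmetric form on $\mathcal Z$.

For a $d$-cut $(A,W,B)$, let $\mathcal Z_A$ and $\mathcal Z_B$ be spanned by the columns indexed by $A$ and $B$. They are orthogonal, and supported on $A\cup W$ and $B\cup W$ respectively. Their intersection is supported on $W$, so it is zero. They span $\mathcal Z$, since any $x$ can be made to vanish on $W$ by subtracting a vector $Pc$.

Let $\pi$ be the projection onto $\mathcal Z_A$ along $\mathcal Z_B$. It is self-adjoint, and $\pi z$ agrees with $z$ on $A$ and vanishes on $B$.

**Claim.** *Almost surely, the projections $\pi,\pi'$ of any two $d$-cuts $(A,W,B)$ and $(A',W',B')$ commute.*

*Proof.* Let $J=\pi\pi'-\pi'\pi$, let $\mathcal Y$ be its image, and put $t=\dim\mathcal Y$. The vectors of $\mathcal Y$ are supported on $W\cup W'$. We have $\pi J=J(1-\pi)$, so $\mathcal Y$ is $\pi$-invariant. The adjoint of $\pi J$ is $-(1-\pi)J$. Thus $\pi\mathcal Y$ and $(1-\pi)\mathcal Y$ both have dimension $t/2$. The same holds for $\pi'$.

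Work modulo the span of $\{p_v:v\in W\cap W'\}$, in a space of dimension $m=d+1-|W\cap W'|$. Let $L_1,\dots,L_4$ be the spans of the vectors indexed by
$$W\cap A',\qquad W\cap B',\qquad W'\cap A,\qquad W'\cap B.$$
Their dimensions $u_i$ satisfy $u_1+u_2<m$ and $u_3+u_4<m$. Consider the map
$$y\longmapsto\sum_{v\in W-W'}y_vp_v=-\sum_{v\in W'-W}y_vp_v$$
on $\mathcal Y$. It is injective, because a vector in its kernel is supported on $W\cap W'$. It sends $\pi'\mathcal Y$, $(1-\pi')\mathcal Y$, $\pi\mathcal Y$ and $(1-\pi)\mathcal Y$ into $L_1,\dots,L_4$ respectively. So some $t$-dimensional subspace meets each $L_i$ in dimension at least $t/2$.

To describe a quadruple with this property, choose the $t$-dimensional subspace, then four $t/2$-dimensional subspaces of it, and then the $L_i$. Such quadruples therefore form a set of dimension at most
$$t(m-t)+t^2+\sum_i\Bigl(u_i-\frac t2\Bigr)(m-u_i)=\sum_iu_i(m-u_i)-\frac t2\Bigl(2m-\sum_iu_i\Bigr).$$
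For $t>0$ this is less than the dimension of the space of all quadruples, so the event has probability zero. ∎

The commuting projections have a common eigenvector. For every $d$-cut it lies in $\mathcal Z_A$ or $\mathcal Z_B$, so its support is the required set. ∎

*Proof of Theorem 4.* Put $d=k-1$. Call a $d$-inseparable set of $\Gamma$ with at least $k$ vertices a *core*.

We first show that, for every $d$-cut $(A,W,B)$ of $\Gamma$, the set $A\cup W$ contains a core. Note that $|A|\ge d+1$, since $\Gamma$ has minimum degree at least $2k$. If at least $d^2$ edges of $\Gamma$ join $A$ to $W$, then $\Gamma[A\cup W]$ has at least
$$k|A|+\frac{d^2}2>d|A\cup W|-\binom{d+1}2$$
edges. Otherwise $\Gamma[A]$ has more than $k|A|-d^2/2>d|A|-\binom{d+1}2$ edges. In either case Lemma 11 gives a core. By symmetry, $B\cup W$ contains one too.

Take $H$ and two copies of $\Gamma$. For each core, add a terminal joined by two parallel edges to every vertex of that core. This multigraph satisfies the hypothesis of Corollary 10. If both sides of a separation contain original vertices, this follows from weak connectivity. If one side consists only of terminals, take one of them: each vertex of its core contributes at least $2$ to $d(A,B)+2|W|$. Orient the multigraph by Corollary 10.

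Let $(A,W,B)$ be a $d$-cut of $\Gamma$. Every core meets exactly one of $A$ and $B$; put its terminal on that side. Both sides receive a terminal, and only edges of $H$ run between the sides. Hence at least $k-|W|\ge1$ edges of $H$ are oriented from $A$ to $B$. ∎

## 8 Finding two-way edges

Throughout this section, $G$ is $K_{1,r}$-free and $k$ is large.

**Lemma 12.** *There is an oriented spanning subgraph $D_0$ of $G$ such that each vertex is incident with fewer than $30rk$ edges outside $D_0$, and no closed separation $(A,W,B)$ of $D_0$ has an arc from $B$ to $A$.*

*Proof.* Choose $D_0$ with the second property and with as many arcs as possible. Note that adding arcs creates no new closed separation.

Suppose that $v$ is joined by unoriented edges to a set $U$ of $30rk$ vertices. By Turán's theorem, $G[U]$ has average degree at least $30k-1$. By Theorem 2, it contains a $3k$-connected subgraph $K$ whose edges are either all unoriented or all in $D_0$.

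In the first case, give $K$ a $k$-connected orientation using Theorem 1. Afterwards no closed separation has vertices of $K$ in both $A$ and $B$. This contradicts maximality.

In the second case, $K-W$ lies on one side of every closed separation. Orient $k$ edges from $v$ to $K$ and $k$ other edges from $K$ to $v$. Afterwards no closed separation has $v$ and $K-W$ on opposite sides. This again contradicts maximality. ∎

We can orient almost all remaining edges if we allow a few exceptional vertices.

**Lemma 13.** *Let $0<\varepsilon\le1$, and let $k$ be large in terms of $r$ and $\varepsilon$. Then $G$ has an oriented spanning subgraph $\Gamma$ with the following properties.*

*(a) Each vertex is incident with at most $\varepsilon k$ edges outside $\Gamma$.*

*(b) For every closed separation $(A,W,B)$ of $\Gamma$, some set of at most $\varepsilon k$ vertices covers all edges of $\Gamma$ between $A$ and $B$.*

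*(c) For every such separation and every $v\in A$, we have $|A\cup W|\ge d_\Gamma(v)/2-\varepsilon k$. The same holds with $B$ in place of $A$.*

*Proof.* Put $\theta=\varepsilon/(8r)$ and choose constants with $1/k\ll\gamma\ll\beta\ll\delta\ll\theta$, each sufficiently small in terms of those to its right. Start with $D_0$ from Lemma 12.

**Step 1: cells.** A *cell* is a subgraph $K$ with no edge in $D_0$ such that $\delta k/3\le|K|\le3k$ and
$$d_K(X)\ge\frac\delta9\,|X|\,(|K|-|X|)\qquad\text{for all }X\subseteq V(K).\tag{5}$$
Take a maximal family of edge-disjoint cells. A cell has minimum degree at least $\delta^2k/30$. So each vertex lies in at most $c=900r/\delta^2$ chosen cells.

Any set $U$ of at most $3k$ vertices spans at most $\delta k^2$ edges outside $D_0$ and the chosen cells. Suppose otherwise, and let $e(K)$ count these edges inside a subset $K$. Partition $U$ so as to maximize the sum of $e(K)-\frac\delta9\binom{|K|}2$ over the parts. Every part satisfies (5). The trivial partition shows that the sum exceeds $\delta k^2/2$, so some part has at least $\delta k/3$ vertices. This part is a new cell, a contradiction.

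**Step 2: orienting the cells.** There is $\rho=\rho(\gamma)>0$ such that each cell $K$ has a subgraph $L$, missing at most $\gamma|K|^2$ edges, with the following property. If at most $\rho|K|^2$ edges of $L$ join two disjoint sets $A,B$, then these edges are covered by at most $\gamma|K|$ vertices.

To see this, take a $\gamma'$-regular partition with $\gamma'\ll\gamma$, and keep the edges in regular pairs of density at least $\gamma/2$. For the cover, take all intersections of $A$ or $B$ with a cluster that contain less than a $\gamma'$-fraction of that cluster. An uncovered edge forces more than $\rho|K|^2$ edges by regularity.

At most $18\sqrt\gamma\,k$ vertices of $K$ are incident with more than $\sqrt\gamma\,k$ missing edges. Restore all missing edges at these vertices, and call the result $K^*$. The edges of $K$ outside $K^*$ have maximum degree at most $\sqrt\gamma\,k$.

Orient $K^*$ so that:

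- in-degree and out-degree differ by at most $k^{2/3}$ at each vertex;
- any disjoint sets joined by more than $\rho|K|^2$ edges of $L$ have arcs in both directions.

A random orientation does this with positive probability. The first condition follows from Chernoff's bound, and the second fails with probability at most $3^{|K|}2^{-\rho|K|^2}$.

Let $\Gamma_1$ be the union of $D_0$ and all the oriented graphs $K^*$.

**Claim.** *For every closed separation $(A,W,B)$ of $\Gamma_1$, at most $\varepsilon k/2$ vertices cover the edges of $\Gamma_1$ between $A$ and $B$.*

*Proof.* No such edge belongs to $D_0$. Those in a given $K^*$ have a cover $U_K$ of size at most $21\sqrt\gamma\,k$.

We show that a cell with at most $\beta k$ vertices in $W$ cannot meet both $A$ and $B$. Otherwise let $X$ be the smaller of the two intersections. Each vertex of $X-U_K$ has at most $\beta k+22\sqrt\gamma\,k\le2\beta k$ neighbours in $K$ outside $X-U_K$. By (5), this forces $X\subseteq U_K$.

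A vertex of $X$ then has in-degree or out-degree at most $2\beta k$ in $K^*$, because the separation is closed. But both degrees are at least $\frac12(\delta^2k/30-\sqrt\gamma\,k-k^{2/3})>2\beta k$, a contradiction.

At most $c/\beta$ cells have more than $\beta k$ vertices in $W$. The union of their covers has size at most $21\sqrt\gamma\,kc/\beta\le\varepsilon k/2$. ∎

**Step 3: the remaining edges.** Let $R$ consist of the edges outside $\Gamma_1$. Its maximum degree is less than $30rk$. By Steps 1 and 2,
$$\text{any set of at most }3k\text{ vertices spans at most }2\delta k^2\text{ edges of }R.\tag{6}$$

For each vertex $v$, start with its neighbourhood in $R$. Repeatedly delete a vertex having fewer than $\theta k$ neighbours in $\Gamma_1$ within the remaining set. Let $U(v)$ be the set left at the end.

Fewer than $m=\lceil\varepsilon k\rceil$ vertices are deleted. Otherwise the first $m$ of them would span at most $\theta km+2\delta k^2<m^2/(2r)-m/2$ edges of $G$, contrary to Turán's theorem.

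Obtain $\Gamma$ from $\Gamma_1$ by adding all edges $vu$ with $u\in U(v)$. This gives (a). Orient the added edges so that the following hold at each vertex $v$:

- their in-degree and out-degree at $v$ differ by at most $k^{2/3}$;
- for every $u\in U(v)$, the $\Gamma_1$-neighbours of $u$ in $U(v)$ include at least $\theta k/3$ out-neighbours and at least $\theta k/3$ in-neighbours of $v$.

For a random orientation, the conditions at $v$ fail with probability $\exp(-\Omega(k^{1/3}))$. They depend only on the fewer than $30rk$ added edges at $v$. The local lemma therefore gives the required orientation.

Let $(A,W,B)$ be closed in $\Gamma$. Let $W_1$ be the union of $W$ and the cover from the Claim. Suppose that an added edge $vu$, with $u\in U(v)$, runs between $A-W_1$ and $B-W_1$.

If $v\in A$, then the out-neighbours of $v$ lie in $A\cup W$, while the $\Gamma_1$-neighbours of $u$ lie in $B\cup W_1$. Hence $v$ has at least $\theta k/3$ edges of $R$ to $W_1$. If $v\in B$, the same follows using in-neighbours.

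There are at most $\varepsilon k/2$ such vertices $v$. Otherwise $\lceil\varepsilon k/2\rceil$ of them, together with $W_1$, would span at least $\varepsilon\theta k^2/6>2\delta k^2$ edges of $R$, contradicting (6). Adding these vertices to the cover proves (b).

Finally, let $v\in A$. The set $A\cup W$ contains all neighbours of $v$ in $D_0$ and all its out-neighbours in $\Gamma$. Outside $D_0$, the in-degree and out-degree of $v$ differ by at most $(c+1)k^{2/3}$. This proves (c) for $A$, and the proof for $B$ is symmetric. ∎

## 9 Proving the main theorem

*Proof of Theorem 3.* (a) We may assume $\varepsilon\le1$. Put $\eta=\varepsilon/10$ and $\ell=k+\lfloor\eta k\rfloor$. Apply Lemma 13 with $\eta$ to obtain $\Gamma$, and let $H$ consist of the remaining edges of $G$.

Weak connectivity implies that $G$ has minimum degree at least $(2+10\eta)k$. Thus $\Gamma$ has minimum degree at least $(2+9\eta)k\ge2\ell$. Also, $G$ is weakly $2\ell$-connected. Orient $H$ by Theorem 4, with $\ell$ in place of $k$, and keep the orientation of $\Gamma$.

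Suppose that the resulting orientation has a closed separation $(A,W,B)$, so that $|W|<k$. Let $U$ be the cover given by Lemma 13(b). By Lemma 13(c), both $A$ and $B$ have more than $\eta k\ge|U|$ vertices. Hence
$$(A-U,\ W\cup U,\ B-U)$$
is a separation with $|W\cup U|<\ell$ and no edge of $\Gamma$ between its sides. Theorem 4 gives an arc from $A-U$ to $B-U$, a contradiction.

(b) Necessity was noted in Section 2. For sufficiency, take $D_0$ from Lemma 12. Its underlying graph $\Gamma$ has minimum degree at least $2k$. Orient the remaining edges by Theorem 4. A closed separation $(A,W,B)$ of the result would have no edge of $\Gamma$ between $A$ and $B$, by Lemma 12. Theorem 4 would then give an arc from $A$ to $B$, a contradiction. ∎

## 10 Concluding remarks

We have shown that weak connectivity asymptotically determines the highest connectivity of an orientation of a $K_{1,r}$-free graph. Because of the regularity lemma, our bound on $k_0$ in Theorem 3(a) is very large. It would be interesting to remove the error term for $2k$-connected claw-free graphs.

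Theorems 4 and 5 do not require an excluded star. That hypothesis enters only through the two applications of Turán's theorem in Section 8. In a general graph, a vertex may have most of its edges outside $\Gamma$, and Corollary 10 gives no control over its in-degree. Extending this method to all graphs appears to require an approximately degree-balanced version of that corollary.
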